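\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Id}{\mathrm{Id}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\title{Hamiltonian shears and pseudo-rotations\\ with finitely many ergodic measures}
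\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Le Roux and Seyfaddini: every closed toric symplectic manifold carries a Hamiltonian pseudo-rotation whose only ergodic measures are the volume and the Dirac masses at the fixed points of the torus. The conjugacies we use are products of explicit shears. The proof needs only a Hamiltonian circle action with finitely many fixed points.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to give a simple construction of Hamiltonian diffeomorphisms with very few invariant measures. They are {\bf pseudo-rotations}, meaning that they have only finitely many periodic points.

On the two-sphere, Fayad and Katok \cite{FK} used the conjugation method of Anosov and Katok \cite{AK} to obtain area-preserving diffeomorphisms with just three ergodic measures. Analytic examples were found recently by Delaporte \cite{De}. In arbitrary dimension, Le Roux and Seyfaddini proved the following result. Throughout, manifolds are connected and of positive dimension, and $\Vol$ is the measure defined by $\omega^n$, normalized to have mass one on the closed manifold $M$.

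\begin{theo}[\cite{LS}]\label{theo.toric}
Let $(M^{2n},\omega)$ be a closed toric symplectic manifold whose torus action has $\ell$ fixed points. There is a Hamiltonian pseudo-rotation of $M$ with exactly $\ell+1$ ergodic measures, namely $\Vol$ and the Dirac masses at these $\ell$ points.
\end{theo}

It is left open in \cite{LS} whether the toric hypothesis is needed. Our proof shows that it is not, since it gives the following statement.

\begin{theo}\label{theo.circle}
Let $(M,\omega)$ be a closed symplectic manifold with a Hamiltonian circle action $S$ whose fixed point set $\Fix(S)$ is finite. There is a Hamiltonian diffeomorphism of $M$ whose ergodic measures are exactly $\Vol$ and the Dirac masses at the points of $\Fix(S)$. Its set of periodic points is $\Fix(S)$.
\end{theo}

This applies, for instance, to all complex Grassmannians and flag manifolds. The fixed points can be made non-degenerate; see Remark~\ref{rem.nondeg}.

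The difficulty in both theorems is to conjugate the circle action so that \emph{every} orbit becomes nearly equidistributed away from the fixed points. In \cite{LS} this is done by cutting $M$ into boxes at three scales, using action-angle coordinates, and rearranging the smallest boxes symplectically. We do not cut the manifold into pieces or transport any sets. Instead, we observe that the average of a function along a Hamiltonian flow can be imitated, on all orbits of the circle at once, by composing the function with one rapidly oscillating shear (Lemma~\ref{lemma.shear}). Repeated averaging along finitely many flows makes a function of zero mean uniformly small (Lemma~\ref{lemma.averaging}). Hence a product of shears gives the required conjugacy.

Several ingredients come from earlier work. We use the conjugation method in the Baire category form due to Fathi and Herman \cite{FH}, which was adapted to symplectic manifolds by Hern\'andez-Corbato and Presas \cite{HP}. From \cite{LS} we take the idea of controlling all orbits by making tangencies of finite order; here it suffices to perturb a function in a finite-dimensional vector space. Polterovich \cite{Po} constructed strictly ergodic Hamiltonian skew products by reducing the problem to a uniform averaging property, which he proved by moving cubes. Lemma~\ref{lemma.averaging} is a version of that property. Our proof of it combines the usual irreducibility argument for flows run for random times (see for example \cite{AMM}) with an estimate of Foguel and Weiss \cite{FW}. Finally, realizing an average by fast oscillation is a classical device, familiar from \cite{Na}. None of the results of these papers is assumed below.

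\subsubsection*{Organization of the paper}
Section~\ref{sec.conjugation} states the key Proposition~\ref{prop.main} and derives both theorems from it. Section~\ref{sec.prelim} introduces the Hamiltonians along which we shear, and Section~\ref{sec.proof} proves the proposition.

\section{The conjugation method}\label{sec.conjugation}

We write $\bbS^1=\bbR/\bbZ$ and denote the uniform norm by $\|\cdot\|$. For a symplectic manifold $X$, the group of time-one maps of compactly supported time-dependent Hamiltonians is $\Ham_c(X)$. Given a circle action $(S_t)_{t\in\bbS^1}$, the \emph{orbit average} of a continuous function $u$ is
$$
Pu(x)=\int_0^1u(S_tx)\,dt .
$$

\subsection{General scheme}

We will use three textbook facts about a closed symplectic manifold $M$; see \cite{Au} for the first two and \cite{MS} for the third.
\begin{enumerate}
\item[(F1)] A smooth action of a torus on $M$ has finitely many distinct stabilizers.
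\item[(F2)] A Hamiltonian generating a circle action with isolated fixed points is a Morse function with even indices. In particular, if such an action exists then $H^1(M;\bbR)=0$.
\item[(F3)] The group $\Symp_0(M)$ of symplectomorphisms that are symplectically isotopic to the identity is $C^\infty$-closed in $\Diff(M)$. It equals $\Ham(M)$ if $H^1(M;\bbR)=0$.
\end{enumerate}

Let $M$ and $S$ be as in Theorem~\ref{theo.circle}. The open set $M^*=M\setminus\Fix(S)$ is connected, and we view $\Ham_c(M^*)$ as a subgroup of $\Ham(M)$. We will find our diffeomorphism in the set
$$
\cA=\overline{\{gS_\alpha g^{-1}:\ g\in\Ham_c(M^*),\ \alpha\in\bbS^1\}}\subset\Diff(M),
$$
where the closure is taken in the $C^\infty$ topology. This set is completely metrizable, so Baire's theorem applies to it. Its elements fix $\Fix(S)$ pointwise, and they are Hamiltonian by (F2) and (F3).

The stabilizers of points of $M^*$ are finite, and by (F1) their orders are bounded. So for every large prime $q$, the group $\bbZ/q\bbZ$ generated by $S_{1/q}$ acts freely on $M^*$. We call such primes \emph{admissible}. The maps $gS_{p/q}g^{-1}$ with $q$ admissible are dense in $\cA$.

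\subsection{Pseudo-rotations with finitely many ergodic measures}

The conjugacies are supplied by the next proposition, in which $X$ need not be compact.

\begin{prop}\label{prop.main}
Let $X$ be a connected symplectic manifold with a smooth circle action whose generating vector field has no zeros. Let $u\in C_c^\infty(X)$ satisfy $\int u\,d\Vol=0$. For every $\eps>0$ there is $h\in\Ham_c(X)$ such that $\|P(u\circ h)\|<\eps$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{theo.circle}]
Let $\cF$ be the space of functions in $C_c^\infty(M^*)$ with zero integral. For $u\in\cF$ and $\eps>0$, consider the open subset of $\cA$
$$
\cO(u,\eps)=\Big\{f\in\cA:\ \Big\|\frac1N\sum_{j=0}^{N-1}u\circ f^j\Big\|<\eps\ \text{ for some }N\geq1\Big\}.
$$
To show that it is dense, we approximate a given $gS_{p/q}g^{-1}$ with $q$ admissible.

The quotient $X=M^*/(\bbZ/q\bbZ)$, with the induced form and circle action, satisfies the hypotheses of Proposition~\ref{prop.main}. The function
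$$
v=\frac1q\sum_{j=0}^{q-1}u\circ g\circ S_{j/q}
$$
descends to a compactly supported function on $X$ with zero integral. Apply the proposition to this function and pull back the resulting Hamiltonian to $M^*$. We get $h\in\Ham_c(M^*)$ which commutes with $S_{1/q}$ and satisfies $\|P(v\circ h)\|<\eps$. Because of the commutation, $P(u\circ g\circ h)=P(v\circ h)$.

Put $f_\alpha=(gh)S_\alpha(gh)^{-1}$. If $\alpha$ is irrational, the sequence $(j\alpha)$ is equidistributed in $\bbS^1$, and so
$$
\frac1N\sum_{j=0}^{N-1}u\circ f_\alpha^j\longrightarrow P(u\circ g\circ h)\circ(gh)^{-1}.
$$
The convergence is uniform, as the functions $t\mapsto u(ghS_tx)$, $x\in M$, are equicontinuous. Thus $f_\alpha\in\cO(u,\eps)$. When $\alpha\to p/q$, the maps $f_\alpha$ tend to $f_{p/q}=gS_{p/q}g^{-1}$. This proves density.

Choose a uniformly dense sequence $(u_i)$ in $\cF$. By Baire's theorem there is $f\in\bigcap_{i,k}\cO(u_i,1/k)$. Let $\mu$ be an $f$-invariant probability measure. A function has the same $\mu$-integral as its Birkhoff averages, so $\mu$ annihilates every $u_i$, and hence all of $\cF$. Therefore $\mu$ is proportional to $\Vol$ on $M^*$. In other words, $\mu$ is a convex combination of $\Vol$ and the masses $\delta_z$, $z\in\Fix(S)$. These measures are invariant and mutually singular. They are therefore exactly the extreme points of the set of invariant probability measures, that is, the ergodic measures. Lastly, $f$ has no periodic orbit in $M^*$, since such an orbit would carry an atomic invariant measure.
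\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo.toric}]
By (F1), the Lie algebras of the stabilizers other than $\bbT^n$ form a finite family of proper subspaces of $\bbR^n$. Take $Z\in\bbZ^n$ outside their union and let $S_t$ be the action of $tZ\in\bbT^n$. This Hamiltonian circle action has the same $\ell$ fixed points as the torus, and Theorem~\ref{theo.circle} applies.
\end{proof}

\begin{remark}\label{rem.nondeg}
One may require that all iterates of $f$ be non-degenerate. For $j\geq1$, consider the condition that $1$ is not an eigenvalue of $d_zf^j$ for any $z\in\Fix(S)$. It is open in $\cA$. It holds for $gS_\alpha g^{-1}$ whenever $\alpha$ is irrational, because the weights of $S$ at an isolated fixed point are non-zero integers. So it is also dense, and can be included when applying Baire's theorem.
\end{remark}

\begin{remark}
We used that $S$ is Hamiltonian, rather than just symplectic, only to see that $f$ is Hamiltonian. For a locally free symplectic circle action on a closed manifold, the same proof gives $f\in\Symp_0(M)$ whose only invariant probability measure is $\Vol$. In that setting, minimal symplectomorphisms were constructed in \cite{HP}.
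\end{remark}

\section{Preliminaries}\label{sec.prelim}

From now on $X$ and $u$ are as in Proposition~\ref{prop.main}, $S$ is the circle action on $X$, and $\dim X=2n$. The Hamiltonian flow of $w\in C_c^\infty(X)$ is denoted by $\phi_w^s$, and $Vw$ is the derivative of $w$ along a vector field $V$.

\subsection{A finite-dimensional space of Hamiltonians}

We fix a connected, relatively compact open set $U\subset X$ containing the support of $u$, and functions $w_1,\dots,w_m\in C_c^\infty(X)$, such that:
\begin{enumerate}
\item[(a)] each $w_i$ vanishes, together with its differential, outside $U$;
\item[(b)] $dw_1,\dots,dw_m$ span the cotangent space at every point of $U$.
\end{enumerate}
To obtain them, let $U$ be a connected finite union of open coordinate balls, each relatively compact in its chart, which covers the support of $u$. For each ball, with coordinates $x_1,\dots,x_{2n}$, take a smooth function $\chi\geq0$ that is positive exactly on the ball, and put $\chi,\chi x_1,\dots,\chi x_{2n}$ in the list. Then (a) is clear, and (b) follows from $\chi\,dx_i=d(\chi x_i)-x_i\,d\chi$.

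Let $E\subset C_c^\infty(X)$ be the finite-dimensional space of polynomials in $w_1,\dots,w_m$ of degree at most $2n+1$ with no constant term. By (a), the flow of any $w\in E$ fixes $X\setminus U$ pointwise.

\subsection{The transversality lemma}

\begin{lemma}[Transversality]\label{lemma.transversality}
Let $V$ be a vector field on $X$ with no zeros. For a dense set of $w\in E$, every integral curve of $V$ visits the set $\{x\in U: Vw(x)=0\}$ at only countably many times.
\end{lemma}

\begin{proof}
Consider the map
$$
L:U\times E\to\bbR^{2n+1},\qquad L(x,w)=\big(Vw(x),V^2w(x),\dots,V^{2n+1}w(x)\big).
$$
Fix $x\in U$. By (b), $Vw_i(x)\neq0$ for some $i$. For $1\leq j\leq 2n+1$, the function $p_j=(w_i-w_i(x))^j$ belongs to $E$ up to an additive constant. It satisfies $V^lp_j(x)=0$ for $1\leq l<j$, and $V^jp_j(x)=j!\,(Vw_i(x))^j\neq0$. Hence the linear map $L(x,\cdot)$ is onto.

It follows that $L$ is a submersion and that $L^{-1}(0)$ is a manifold of dimension $\dim E-1$. Its projection to $E$ has measure zero. Take $w$ outside this projection, and let $\gamma$ be an integral curve of $V$. Every zero of $t\mapsto Vw(\gamma(t))$ with $\gamma(t)\in U$ has finite order, and is therefore isolated.
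\end{proof}

\section{Proof of Proposition~\ref{prop.main}}\label{sec.proof}

For $v\in C_c^\infty(X)$, set
$$
D(v)=\inf_{h\in\Ham_c(X)}\|P(v\circ h)\| .
$$
Clearly $D(v)\leq\|v\|$, and our task is to prove that $D(u)=0$.

Fix a smooth surjection $a:\bbS^1\to[-1,1]$ which vanishes on some interval. For $w\in E$, define an average along the flow of $w$ by
$$
A_wv(x)=\int_0^1v\big(\phi_w^{a(\theta)}(x)\big)\,d\theta .
$$
The operator $A_w$ preserves $C_c^\infty(X)$. We first show that it never decreases $D$, and then that a product of such operators makes $u$ as small as we like.

\subsection{Shears}

For $w\in E$ and $k\geq1$, we call \emph{shear} the map
\begin{equation}\label{eq.shear}
h_k(x)=\phi_w^{\,a(kw(x))}(x).
\end{equation}
It belongs to $\Ham_c(X)$. Indeed, the compactly supported Hamiltonian $x\mapsto\int_0^{w(x)}a(kr)\,dr$ has vector field $a(kw)$ times that of $w$. Since $w$ is constant along the trajectories, its time-one map is $h_k$.

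The model is the map $(x,y)\mapsto(x+a(ky),y)$ of the plane. Along a short arc transverse to the levels of $w$, the phase $kw$ runs many times around the circle when $k$ is large. So $v\circ h_k$ and $A_wv$ have almost the same integral over the arc. This is the reason behind the next lemma.

\begin{lemma}[Shearing]\label{lemma.shear}
For all $v\in C_c^\infty(X)$ and $w\in E$, we have $D(v)\leq D(A_wv)$.
\end{lemma}

\begin{proof}
Fix $g\in\Ham_c(X)$. Let $V$ be the vector field generating the circle action $gS_tg^{-1}$, and let $P'$ be the orbit average of this action. Then $\|P'\psi\|=\|P(\psi\circ g)\|$ for every $\psi$, so we must prove that
\begin{equation}\label{eq.goal}
D(v)\leq\|P'A_wv\| .
\end{equation}
The right-hand side is continuous in $w\in E$. We may thus assume that $w$ satisfies the conclusion of Lemma~\ref{lemma.transversality} for $V$. With $h_k$ as in \eqref{eq.shear}, we have $D(v)\leq\|P(v\circ h_k\circ g)\|=\|P'(v\circ h_k)\|$. Hence \eqref{eq.goal} will follow once we show that
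$$
\|P'r_k\|\longrightarrow0,\qquad\text{where } r_k=v\circ h_k-A_wv .
$$

We integrate by parts along the orbits. Put
$$
F(x,\theta)=v\big(\phi_w^{a(\theta)}(x)\big)-A_wv(x),\qquad G(x,\theta)=\int_0^\theta F(x,\tau)\,d\tau,
$$
so that $r_k(x)=F(x,kw(x))$. Since $F$ has zero mean in $\theta$, both $F$ and $G$ are smooth functions on $X\times\bbS^1$. Both vanish for $x\notin U$, and so have compact support. For $\delta>0$, put
$$
c=\frac{Vw}{(Vw)^2+\delta},\qquad G_k(x)=\frac1k\,c(x)\,G(x,kw(x)).
$$
By the chain rule, $\|VG_k-c\,(Vw)\,r_k\|\leq C_\delta/k$, with $C_\delta$ independent of $k$. The rest of $r_k$ is bounded independently of $k$:
$$
\big|r_k-c\,(Vw)\,r_k\big|\leq e_\delta,\qquad\text{where } e_\delta=\frac{\delta}{(Vw)^2+\delta}\,\max_\theta|F(\cdot,\theta)| .
$$
The orbits of $V$ have period one, so $P'(VG_k)=0$. We conclude that
\begin{equation}\label{eq.parts}
\|P'r_k\|\leq\frac{C_\delta}{k}+\|P'e_\delta\| .
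\end{equation}

As $\delta\downarrow0$ the functions $e_\delta$ decrease, and they tend to zero outside the set $\{x\in U:Vw(x)=0\}$. Every orbit spends zero time in this set, so $P'e_\delta\downarrow0$ pointwise by dominated convergence. The functions $P'e_\delta$ are continuous and vanish outside the compact set $\bigcup_t gS_tg^{-1}(\overline U)$. By Dini's theorem, $\|P'e_\delta\|\to0$. Letting $k\to\infty$ and then $\delta\to0$ in \eqref{eq.parts} finishes the proof.
\end{proof}

\subsection{Repeated averages}

Let $Q=A_{w_m}\cdots A_{w_1}$. Explicitly,
$$
Qv(x)=\int_{\bbT^m}v(\Psi_\theta(x))\,d\theta,\qquad
\Psi_\theta=\phi_{w_1}^{a(\theta_1)}\circ\cdots\circ\phi_{w_m}^{a(\theta_m)} .
$$

\begin{lemma}[Averaging]\label{lemma.averaging}
We have $\|Q^ku\|\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
The operator $Q$ acts, with norm at most one, on the space $C_0(U)$ of continuous functions on $X$ vanishing outside $U$. The dual space consists of the finite signed Borel measures on $U$, and the adjoint of $Q$ is given by
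$$
Q^*\nu(B)=\int_UQ(y,B)\,d\nu(y),\qquad Q(y,B)=\Leb\{\theta\in\bbT^m:\Psi_\theta(y)\in B\}.
$$
Call $\nu$ \emph{stationary} if $Q^*\nu=\nu$. Each $\Psi_\theta$ preserves $U$ and $\Vol$, so $Q^*$ preserves total mass and $\Vol|_U$ is stationary.

\medskip
\noindent{\bf Step 1:} \emph{Each $x\in U$ has an open neighborhood $W_x\subset U$ such that $Q(y,B)>0$ for all $y\in W_x$ and all Borel sets $B\subset W_x$ of positive volume.}

By (b), there are indices $i_1<\dots<i_{2n}$ such that the Hamiltonian vector fields of $w_{i_1},\dots,w_{i_{2n}}$ form a basis of $T_xX$. For $s\in[-1,1]^{2n}$ and $y\in U$, let
$$
\Phi(s,y)=\phi_{w_{i_1}}^{s_1}\circ\cdots\circ\phi_{w_{i_{2n}}}^{s_{2n}}(y).
$$
The map $(s,y)\mapsto(\Phi(s,y),y)$ is a local diffeomorphism at $(0,x)$, so its image contains $W_x\times W_x$ for some open neighborhood $W_x$ of $x$. Thus for $y\in W_x$, the image of the smooth map
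$$
\bbT^{2n}\to X,\qquad\tau\mapsto\Phi\big((a(\tau_1),\dots,a(\tau_{2n})),y\big)
$$
contains $W_x$. A smooth map between manifolds of equal dimension sends null sets to null sets, so the preimage $T$ of $B$ has positive measure. Now $\Psi_\theta(y)\in B$ as soon as $(\theta_{i_1},\dots,\theta_{i_{2n}})\in T$ and $a$ vanishes at the other coordinates of $\theta$. These $\theta$ form a set of positive measure.

\medskip
\noindent{\bf Step 2:} \emph{Every stationary signed measure is a multiple of $\Vol|_U$.}

First let $\nu$ be stationary, positive and non-zero. If $x$ is in its support, Step~1 gives
$$
\nu(B)\geq\int_{W_x}Q(y,B)\,d\nu(y)>0
$$
for every $B\subset W_x$ of positive volume. In particular the support of $\nu$ is open as well as closed in $U$, so it equals $U$. As countably many $W_x$ cover $U$, every $\nu$-null subset of $U$ has zero volume. Consequently, two such measures are never mutually singular.

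Now let $\nu$ be any stationary signed measure. Subtracting a multiple of $\Vol|_U$, we may assume that $\nu(U)=0$. Let $\nu=\nu^+-\nu^-$ be the Jordan decomposition. Since also $\nu=Q^*\nu^+-Q^*\nu^-$, minimality of that decomposition gives $\nu^\pm\leq Q^*\nu^\pm$. The total masses agree, so $\nu^\pm=Q^*\nu^\pm$. Thus $\nu^+$ and $\nu^-$ are stationary, mutually singular and of equal mass. By the previous paragraph they vanish.

\medskip
\noindent{\bf Step 3:} \emph{Conclusion.}

By Step 2, every continuous linear form on $C_0(U)$ which vanishes on the range of $\Id-Q$ vanishes on $u$. By the Hahn--Banach theorem, $u$ is in the closure of this range. As $\|Q^k\|\leq1$, it remains to check that $\|Q^k(\Id-Q)\|\to0$.

The set of $\theta$ with $a(\theta_1)=\dots=a(\theta_m)=0$ has measure $\lambda\in(0,1)$, and $\Psi_\theta$ is the identity there. Hence $Q=\lambda\,\Id+(1-\lambda)R$ with $\|R\|\leq1$. Writing $b_{k,j}=\binom kj\lambda^{k-j}(1-\lambda)^j$, with $b_{k,j}=0$ unless $0\leq j\leq k$, we get
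$$
Q^k(\Id-Q)=(1-\lambda)\sum_{j=0}^{k+1}(b_{k,j}-b_{k,j-1})R^j .
$$
The binomial probabilities $b_{k,j}$ first increase and then decrease with $j$. So the norm of this operator is at most $2\max_jb_{k,j}$, which is $O(k^{-1/2})$ by Stirling's formula.
\end{proof}

\subsection{From averages to Proposition~\ref{prop.main}}

\begin{proof}[Proof of Proposition~\ref{prop.main}]
Applying Lemma~\ref{lemma.shear} with $w=w_1,\dots,w_m$ in turn gives $D(v)\leq D(Qv)$ for every $v\in C_c^\infty(X)$. Hence, for every $k$,
$$
D(u)\leq D(Q^ku)\leq\|Q^ku\| .
$$
By Lemma~\ref{lemma.averaging}, $D(u)=0$.
\end{proof}

\end{document}
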